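\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\renewcommand{\thethm}{\thesection.\Alph{thm}}
\theoremstyle{definition}
\newtheorem*{assumptionL}{Assumption $\mathscr{L}$}
\theoremstyle{remark}
\newtheorem*{remsnonum}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\aug}{\operatorname{aug}}

\begin{document}

\title{A short proof of the Lagrangian cubic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biran and Membrez showed that the class of a suitable monotone
Lagrangian submanifold satisfies a cubic equation in the quantum
homology of the ambient manifold. We give a shorter proof, in which the
whole computation takes place in the ambient ring. The equation turns
out to be the Cayley--Hamilton theorem for an integral $2\times2$
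matrix, and this removes a square-freeness hypothesis from the original
statement. For even dimensional spheres we obtain the equation, together
with its congruences modulo $4$, from the Dehn twist alone.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

Throughout, $(M,\omega)$ is a closed connected monotone symplectic
manifold of dimension $2n>0$, with minimal Chern number $C_M$. Its
quantum homology is $QH(M)=H_*(M;\Z)\otimes\Z[q]$, where $|q|=-2$, and
$*$ is the quantum product. We put $\varepsilon=(-1)^{n(n-1)/2}$, so
that a closed oriented Lagrangian $L\subset M$ has self-intersection
number $\varepsilon\chi(L)$.

In~\cite{BM} Biran and Membrez found that the class $[L]\in QH_n(M)$
often satisfies an equation of degree three. The purpose of this note is
to give simpler proofs of their results on this equation. We start with
the case of spheres, which is Theorem~A of~\cite{BM}.

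\begin{mainthm}\label{t:sphere}
Let $S\subset M$ be an oriented Lagrangian submanifold diffeomorphic
to~$S^n$.
\begin{enumerate}
\item For odd $n$ we have $[S]*[S]=0$.
\item For even $n$ there is exactly one integer $\gamma_S$ with
\[
[S]^{*3}=\gamma_S\,[S]\,q^n .
\]
This integer is congruent to $0$ or $1$ modulo $4$. It is divisible by
$4$ unless $2C_M\mid n$, and it vanishes unless $C_M\mid n$.
\end{enumerate}
\end{mainthm}

Our proof of~(2), given in~\S\ref{sb:sphere}, uses no Floer theory. We
write $[S]=a-a'$, where $a$ and $a'$ are exchanged by the Dehn twist
along $S$. Then $a+a'$ and $a*a'$ act on $[S]$ as scalars, and all the
assertions follow at once from the identity
$(a-a')^{*2}=(a+a')^{*2}-4\,a*a'$.

\begin{remsnonum}
\begin{enumerate}
\item The proof of~(2) in~\cite{BM} treats three cases separately. Two
are handled with the spectral sequence for the Floer homology of $S$.
The third, $2C_M\mid n$, relies on Theorems~\ref{t:cubic}
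and~\ref{t:discr} below, and uses the Dehn twist to remove the quadratic
term.
\item The closest precedent for our argument is due to
Seidel~\cite[Lemma~2.6]{Se2}. Working in dimension four and over a
field, he deduces from the Picard--Lefschetz formula that the ideal
generated by $[S]$ is two-dimensional. We take from him the idea of
applying that formula to quantum products, and the use of a class that
meets $S$ once. What we add is the passage to the symmetric functions of
$a$ and $a'$, which gives the integral equation and the congruences.
Dehn twists are also applied to quantum products of spheres
in~\cite[\S5]{Si} and~\cite[\S3.5]{Ka}.
\item Modulo torsion, part~(1) is just graded commutativity. To cover
torsion as well we reproduce the short Floer theoretic argument
of~\cite{BM}.
\end{enumerate}
\end{remsnonum}

For Lagrangians other than spheres we work under the hypotheses
of~\cite{BM}.

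\begin{assumptionL}\leavevmode
\begin{enumerate}
\item $L\subset M$ is a closed connected monotone Lagrangian whose
minimal Maslov number $N_L$ divides $n$.
\item $L$ is oriented and admits a spin structure; we fix one.
\item The integral Floer homology group $HF_n(L,L)$ has rank $2$.
\item The Euler characteristic $\chi=\chi(L)$ is non-zero.
\end{enumerate}
\end{assumptionL}

By~(2) the number $N_L$ is even, hence by~(1) so is $n$.

\subsection{The Lagrangian cubic equation}

The main result is the following form of~\cite[Theorem~B]{BM}.

\begin{mainthm}[The Lagrangian cubic equation]\label{t:cubic}
Under Assumption~$\mathscr{L}$ there is exactly one pair of rational
numbers $\sigma_L,\tau_L$ for which
\begin{equation}\label{eq:cubic}
[L]^{*3}-\varepsilon\chi\sigma_L\,[L]^{*2}q^{n/2}
-\chi^2\tau_L\,[L]\,q^n=0
\end{equation}
in $QH(M)\otimes\Q$. These numbers satisfy
$\sigma_L\in\frac1\chi\Z$, $\tau_L\in\frac1{\chi^2}\Z$ and
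\[
\sigma_L=\frac1{\chi^2}\sum_{\langle c_1,A\rangle=n/2}
GW_{A,3}([L],[L],[L]).
\]
\end{mainthm}

\begin{remsnonum}
\begin{enumerate}
\item In~\cite{BM} these denominators are obtained when $\chi$ is
square-free. For other $\chi$ the conclusion there is
$\sigma_L\in\frac1{\chi^2}\Z$ and $\tau_L\in\frac1{\chi^3}\Z$.
\item Biran and Membrez derive a quadratic relation in the Floer
homology ring of $L$ and push it forward to $M$. This involves the Floer
product, its compatibility with the action of $QH(M)$, and the
augmentation. Their square-free refinement also uses duality, through
the integrality of the discriminant. We keep one ingredient of their
proof, namely that multiplication by $[L]$ factors through $HF(L,L)$,
and use it only to bound a rank. The equation and the integrality of its
coefficients then come together from the Cayley--Hamilton theorem.
\end{enumerate}
\end{remsnonum}

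\subsection{The discriminant}

Assume conditions (1)--(3) of Assumption~$\mathscr{L}$. The ring
$HF_n(L,L)/\text{torsion}$ has a $\Z$-basis consisting of its unit $e_L$
and one more element $x$. If $x*x=\sigma x+\tau e_L$, the integer
$\Delta_L=\sigma^2+4\tau$ does not depend on $x$; it is the
\emph{discriminant} of $L$. For completeness we also recover
\cite[Theorem~D]{BM}.

\begin{mainthm}\label{t:discr}
Under Assumption~$\mathscr{L}$ we have $\Delta_L=\sigma_L^2+4\tau_L$.
\end{mainthm}

This statement concerns the Floer product, and its proof uses the same
Floer theoretic facts as in~\cite{BM}. It plays no role in the proofs of
Theorems~\ref{t:sphere} and~\ref{t:cubic}.

\subsection*{Organization of the paper}
The standard facts that we quote are listed in~\S\ref{s:setting}. All
proofs are in~\S\ref{s:cubic}, and~\S\ref{s:example} works out an
example.

\section{Quantum homology and Lagrangian Floer theory}\label{s:setting}

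\subsection{The ambient quantum homology}\label{sb:QH}

We refer to~\cite[Chapters 7 and 11]{MS}. Monotonicity of $M$ means that
$\omega$ is a positive multiple of $c_1$ on $\pi_2(M)$, and $C_M$ is the
positive generator of $c_1(\pi_2(M))$. If this group is trivial we set
$C_M=\infty$, which divides no positive integer.

The quantum product is associative, graded commutative and
$\Z[q]$-bilinear. It has degree $-2n$ and unit $[M]$. Symplectomorphisms
of $M$ act on $QH(M)$ by ring automorphisms fixing $q$. A product of
classes in $H_*(M)$ involves only the powers $q^k$ with $k=0$ or
$C_M\mid k$.

Setting $q=1$ gives a ring $QH^\#(M)$ with underlying group $H_*(M;\Z)$.
The terms of a homogeneous element of $QH(M)$ lie in different homology
groups, so \emph{a homogeneous identity holds as soon as it holds at
$q=1$}.

We write $a\cdot b\in\Z$ for the intersection number, taken to be $0$
when the degrees are not complementary. For classes of even degree in
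$QH^\#(M)$ we have
\[
(a*b)\cdot c=\sum_{A}GW_{A,3}(a,b,c),
\]
where $GW_{A,3}$ is the genus zero Gromov--Witten invariant in the class
$A\in H_2(M)$. The right-hand side is symmetric in $a,b,c$ and $[M]$ is
the unit. Therefore
\begin{equation}\label{eq:frob}
(a*b)\cdot[M]=(a*[M])\cdot b=a\cdot b .
\end{equation}

\subsection{Lagrangian quantum homology}\label{sb:HF}

Let $L\subset M$ be a closed connected monotone Lagrangian with an
orientation and a spin structure. Then $N_L$ is even and, when $C_M$ is
finite, divides $2C_M$. Choose a Morse function on $L$ with one minimum
and one maximum. The pearl complex is the free abelian group on its
critical points, graded by the index modulo $N_L$. Its homology
$QH^\#(L)$ is isomorphic to $HF(L,L)$, and the maximum represents a class
$e_L\in QH^\#_n(L)$.

The following facts are due to Biran and Cornea. See
\cite[Theorem~A and \S4.4]{BC1} and, for integer coefficients,
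\cite[\S2 and Appendix~A]{BC2} and~\cite[\S4]{Za}.

\begin{enumerate}
\item[(F1)] $QH^\#(L)$ is a module over $QH^\#(M)$, the action having
degree $-2n$. There is a module map $i_L\colon QH^\#(L)\to QH^\#(M)$
with $i_L(e_L)=[L]$. Hence
\begin{equation}\label{eq:factor}
a*[L]=i_L(a*e_L)\qquad\text{for all } a\in QH^\#(M).
\end{equation}
\item[(F2)] Taking the coefficient of the minimum defines a homomorphism
$\aug\colon QH^\#(L)\to\Z$. It satisfies $\aug(e_L)=0$ and
$\aug(a*e_L)=\pm\,a\cdot[L]$ for $a\in H_n(M;\Z)$.
\item[(F3)] $QH^\#(L)$ is a ring with unit $e_L$, isomorphic as a ring
to $HF(L,L)$, and $a*z=(a*e_L)*z$ for $a\in QH^\#(M)$, $z\in QH^\#(L)$.
If $N_L\mid n$, the form $(z,w)\mapsto\aug(z*w)$ is unimodular on
$QH^\#_n(L)/\text{torsion}$ (duality).
\end{enumerate}

Theorem~\ref{t:cubic} uses only the identity~\eqref{eq:factor}. The
torsion in Theorem~\ref{t:sphere}(1) requires (F2) as well, and (F3) is
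needed only for Theorem~\ref{t:discr}.

\subsection{The Dehn twist}\label{sb:twist}

Let $n$ be even and let $S\subset M$ be an oriented Lagrangian sphere.
The Dehn twist along $S$ is a symplectomorphism of $M$. Its action
$\varphi$ on $H_*(M;\Z)$ is the identity in degrees other than $n$, and
in degree $n$ it is given by the Picard--Lefschetz formula
\begin{equation}\label{eq:PL}
\varphi(x)=x-\varepsilon\,(x\cdot[S])\,[S].
\end{equation}
See~\cite[\S5a]{Se1}. Since $[S]\cdot[S]=2\varepsilon$, we have
$\varphi([S])=-[S]$.

\section{The Lagrangian cubic equation}\label{s:cubic}

As in~\cite[Theorem~3.A]{BM}, we first prove a mixed equation involving
an auxiliary class $c$. The constants denoted there by $\sigma_{c,L}$
and $\tau_{c,L}$ are $\alpha/\xi$ and $\beta/\xi^2$ in the notation
below.

\begin{thm}\label{t:mixed}
Suppose that $L$ satisfies conditions (1)--(3) of
Assumption~$\mathscr{L}$, and that $c\in H_n(M;\Z)$ has
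$\xi:=c\cdot[L]\neq0$. Then there is exactly one pair of rational
numbers $\alpha,\beta$ for which
\begin{equation}\label{eq:mixed}
c*c*[L]-\alpha\,c*[L]\,q^{n/2}-\beta\,[L]\,q^n=0
\end{equation}
in $QH(M)\otimes\Q$. Both are integers, and
\[
\xi\alpha=\sum_{\langle c_1,A\rangle=n/2}GW_{A,3}(c,c,[L]).
\]
\end{thm}

\begin{proof}
The equation is homogeneous, so we set $q=1$. We also work modulo
torsion. Let $R$ be the sum of the groups $H_k(M;\Z)$ with $N_L\mid k$.
The quantum product respects degrees modulo $N_L$, and $N_L\mid n$. Thus
$R$ is a subring containing $[M]$, $c$ and $[L]$. Put
\[
I=R*[L].
\]
By~\eqref{eq:factor}, $I$ is contained in $i_L(QH^\#_n(L))$, so its rank
is at most $2$. The elements $[L]$ and $c*[L]$ of $I$ are linearly
independent, because $[L]\cdot c=\xi\neq0$ while, by~\eqref{eq:frob},
\[
[L]\cdot[M]=0,\qquad (c*[L])\cdot[M]=\xi .
\]
This gives the uniqueness of $\alpha,\beta$, and shows that
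$I\cong\Z^2$.

Multiplication by $c$ preserves $I$, so it is given by an integral
$2\times2$ matrix. Let $X^2-\alpha X-\beta\in\Z[X]$ be its
characteristic polynomial. The Cayley--Hamilton theorem, applied to the
vector $[L]\in I$, is equation~\eqref{eq:mixed}.

Finally, intersect~\eqref{eq:mixed} with $[M]$. By~\eqref{eq:frob} we
get
\[
\xi\alpha=(c*c)\cdot[L]=\sum_A GW_{A,3}(c,c,[L]),
\]
and for degree reasons only classes with $\langle c_1,A\rangle=n/2$
contribute.
\end{proof}

\subsection{Proof of Theorems~\ref{t:cubic} and~\ref{t:discr}}

For Theorem~\ref{t:cubic}, apply Theorem~\ref{t:mixed} with $c=[L]$ and
$\xi=\varepsilon\chi$, and put $\sigma_L=\alpha/\xi$,
$\tau_L=\beta/\xi^2$. \qed

\medskip
For Theorem~\ref{t:discr} we show that $\alpha^2+4\beta=\xi^2\Delta_L$
for every $c$ as in Theorem~\ref{t:mixed}; the case $c=[L]$ is the
assertion. Let $e_L,x$ be a basis of $F=QH^\#_n(L)/\text{torsion}$ and
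write $c*e_L=mx+ke_L$ with $m,k\in\Z$.

Multiplication by $x$ on $F$ has a characteristic polynomial of
discriminant $\Delta_L$. By (F3), $c$ acts on $F$ as multiplication by
$mx+ke_L$, for which the discriminant is $m^2\Delta_L$. The image of $F$
under $i_L$ contains $I$, and both $F$ and $I$ have rank $2$. Hence
$i_L$ is an isomorphism $F\otimes\Q\to I\otimes\Q$, and it commutes with
the action of $c$. It follows that $\alpha^2+4\beta=m^2\Delta_L$.

Since $\aug(e_L)=0$, the unimodular form in (F3) has determinant
$-\aug(x)^2$, so $\aug(x)=\pm1$. By (F2) we conclude that
$m=\pm\aug(c*e_L)=\pm\xi$. \qed

\subsection{Proof of Theorem~\ref{t:sphere}}\label{sb:sphere}

We abbreviate $[S]$ to $S$. Torsion is retained throughout this proof.

Let $n$ be even. By~\eqref{eq:PL}, the ring automorphism $\varphi$ of
$QH(M)$ satisfies
\[
x-\varphi(x)=\ell(x)\,S\qquad\text{for all }x\in QH(M),
\]
where $\ell(x)=\varepsilon\,x\cdot S\in\Z[q]$ is extended
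$\Z[q]$-linearly from $H_*(M;\Z)$.

There is a class $a\in H_n(M;\Z)$ with $\ell(a)=1$. Otherwise, as
$\ell(S)=2$, all values of $\ell$ on $H_n(M;\Z)$ would be even. By
Poincar\'e duality $S$ would then be divisible by $2$ modulo torsion,
which contradicts $S\cdot S=\pm2$.

Put $a'=\varphi(a)=a-S$, so that $\varphi(a')=a'+S=a$. The classes $a$
and $a'$ commute because $n$ is even. Hence $\varphi$ fixes both
\[
u=a+a'\qquad\text{and}\qquad v=a*a' .
\]
Now any element $b$ fixed by $\varphi$ acts on $S$ as a scalar:
\[
b*S=b*a-b*a'=b*a-\varphi(b*a)=\ell(b*a)\,S .
\]
The elements $u*a$ and $v*a$ have degrees $0$ and $-n$. Therefore
$\ell(u*a)=s\,q^{n/2}$ and $\ell(v*a)=t\,q^n$ for some integers $s,t$.
Since $S^{*2}=u*u-4v$, we obtain
\[
S^{*3}=(s^2-4t)\,S\,q^n .
\]
Thus $\gamma_S=s^2-4t$, which is $0$ or $1$ modulo $4$. It is unique
because $S$ is not a torsion class. The exponents of $q$ in $u*a$ and
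$v*a$ are multiples of $C_M$, so $s=0$ unless $2C_M\mid n$, and $t=0$
unless $C_M\mid n$. This proves~(2).

Let $n$ be odd. Graded commutativity gives $2\,S*S=0$. This settles the
case $n=1$, where there is no torsion. If $C_M=\infty$ the product is
classical, and $S\cdot S=0$ suffices. In the remaining cases $S$ is
simply connected, spin and monotone, with $N_S=2C_M$. Use a Morse
function on $S$ with two critical points. The minimum $x_0$ is then the
only generator of even degree in the pearl complex. The class $S*e_S$
has even degree, so it is represented by a multiple $kx_0$, and (F2)
gives $k=\pm S\cdot S=0$. By~\eqref{eq:factor},
$S*S=i_S(S*e_S)=0$. \qed

\section{An example}\label{s:example}

Let $M$ be the monotone blow-up of $\mathbb{C}P^2$ at two points. Write
$H$ for the class of a line, $E_1,E_2$ for the exceptional classes and
$p$ for the class of a point. The class $E_1-E_2$ contains a Lagrangian
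sphere $S$, which satisfies Assumption~$\mathscr{L}$, and we have
(see~\cite[\S5.1]{BM})
\begin{gather*}
E_1*E_1=-p+(H-E_2)q+[M]q^2,\\
E_2*E_2=-p+(H-E_1)q+[M]q^2,\\
E_1*E_2=(H-E_1-E_2)q,\qquad H*E_1=H*E_2 .
\end{gather*}
Here $\varepsilon=-1$, and in~\S\ref{sb:sphere} we may take $a=E_1$,
$a'=E_2$. Then
\[
u*[S]=E_1*E_1-E_2*E_2=[S]q,\qquad v*[S]=(H-u)*[S]\,q=-[S]q^2 .
\]
So $s=1$, $t=-1$ and $\gamma_S=5$, in agreement with~\cite{BM}. In
Theorem~\ref{t:cubic} this means $\sigma_S=0$ and $\tau_S=5/4$. In
particular the denominator $\chi^2$ of $\tau_L$ is attained.

\end{document}
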